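\documentstyle[preprint,aps]{revtex}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\title{Defect Velocities in the $O(n)$ Symmetric TDGL Model without Gaussian Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

The speed distribution of point defects, strings and walls is analyzed directly in the nonlinear $O(n)$ symmetric time-dependent Ginzburg-Landau model at zero temperature. For smooth gaussian initial conditions of any amplitude, for all $n\le d$ and at every time $t>0$, it is proved to equal the gaussian closure distribution multiplied by a smooth factor which is bounded above and away from zero. The tail exponent $d+3-n$ is therefore exact. The amplitude of the tail obeys a sum rule over collapse, birth and reconnection events. A first-order calculation for point defects shows that the closure formula itself is not exact.

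\end{abstract}

A quenched system orders by moving and removing its defects, and the distribution of their speeds is a basic measure of this process. For point defects in the $O(n)$ symmetric time-dependent Ginzburg-Landau (TDGL) model, Mazenko\cite{maz} expressed the velocity in terms of the order parameter and found its distribution in the gaussian closure approximation. Bray\cite{bray} treated walls in the same approximation and proposed, for an $n$-component field in $d\ge n$ dimensions, the speed distribution
\be
P_{G}(v)=\frac{2\Gamma(\frac{d+2}{2})}{\Gamma(\frac{n}{2})\Gamma(\frac{d-n+2}{2})}\,
\frac{v^{n-1}/\bar{v}^{n}}{(1+v^{2}/\bar{v}^{2})^{(d+2)/2}} ~~~.
\label{PG}
\ee
He also obtained the tail $v^{-(d+3-n)}$ from a scaling argument. Equation (\ref{PG}) was later derived for strings\cite{strings}, and simulations support it\cite{sim}. To our knowledge, every derivation assumes either a gaussian field near the defects or a scaling form. Rigorous work on random initial conditions, such as Ref.\cite{hlr}, addresses the formation and motion of fronts but not this distribution. In this paper both assumptions are removed. It is proved that the true distribution has the form
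\be
P(v)=P_{G}(v)\,H\!\left(\frac{v^{2}}{v^{2}+\bar{v}^{2}}\right) ~~~,
\label{main}
\ee
where $H$ is smooth and strictly positive on the closed interval $[0,1]$.

In units where the diffusion constant is one, the model is
\be
\partial_{t}\psi=\nabla^{2}\psi+f(\psi)~,~~~~f=-\partial V/\partial\psi~,~~~~\psi(x,0)=m(x)~,
\label{tdgl}
\ee
with $x\in{\bf R}^{d}$, $\psi\in{\bf R}^{n}$ and $1\le n\le d$. The potential $V$ is a polynomial in $|\psi|^{2}$ of degree $r+1\ge2$ with positive leading coefficient. The usual quartic potential has $r=1$. The components of $m$ are independent, centered, stationary and isotropic gaussian fields with a common spectral density $S(k)$. We assume that $S$ has moments of all orders and exceeds a positive constant on some ball ${\cal B}$. White noise with a sharp or a gaussian cutoff is included.

Let $\xi$ be the $n\times d$ matrix $\nabla\psi$ and let $b=\nabla^{2}\psi$. The defects are the zeros of $\psi$, where $\partial_{t}\psi=b$. Their normal velocity is $\vec{v}=-\xi^{T}(\xi\xi^{T})^{-1}b$, which is the expression of Ref.\cite{maz} when $n=d$. We write $n_{0}$ for the mean $(d-n)$-dimensional volume of defect per unit volume, and $P(v)$ for the probability density of $|\vec{v}|$ with this weighting.

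An {\it event} is a point $(x,t)$ where $\psi=0$ and $\xi$ has rank below $n$. It will be seen that, almost surely, the rank at every event is $n-1$, so that the kernel of $\xi$ has dimension
\[
\kappa=d-n+1 ~~~.
\]
Let $w$ be a unit vector with $\xi^{T}w=0$, let $\beta=w\cdot b$, and let $q$ be the Hessian of $w\cdot\psi$ restricted to the kernel of $\xi$. We write ${\cal R}_{t}[\varphi]$ for the mean sum of a quantity $\varphi$ over events, per unit volume and time. The area of the unit sphere in ${\bf R}^{l}$ is $\Omega_{l}$, with $\Omega_{1}=2$. There are three results.

{\bf Result A.} {\it For every $t>0$ one has $0<n_{0}<\infty$, and for every $\bar{v}>0$ Eq.(\ref{main}) holds with a strictly positive $H\in C^{\infty}[0,1]$ depending on $t$ and $\bar{v}$.}

{\bf Result B.} {\it For every $t>0$, as $v\rightarrow\infty$,}
\be
n_{0}P(v)=\Omega_{\kappa}\,{\cal R}_{t}\!\left[\frac{|\beta|^{\kappa}}{|\det q|}\right]v^{-(\kappa+2)}
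+{\cal O}\left(v^{-(\kappa+4)}\right) ~~~.
\label{sum}
\ee
{\it If $n\ge2$, collapses, births and (for $n<d$) reconnections each contribute a strictly positive part of the amplitude.}

{\bf Result C.} {\it Let $n=d$ and $f=\lambda\psi-g|\psi|^{2}\psi+\cdots$ with $g\neq0$, and take the initial condition $\varepsilon m$. For each $t$ outside a discrete subset of $(0,\infty)$, and all sufficiently small $\varepsilon>0$, there is no $\bar{v}$ for which $P=P_{G}$.}

The main task is to show that the {\it jet} $Y=(\partial^{\alpha}\psi(0,t))_{|\alpha|\le3}$ has a smooth probability density. This follows from two deterministic estimates. Below, $0<s\le t$, and $C$ denotes constants which never depend on the initial field and are uniform for $t$ in compact subsets of $(0,\infty)$. Put $\langle x\rangle=(1+x^{2})^{1/2}$ and
\[
\|h\|_{J}=\sum_{|\alpha|\le J}\sup_{x}|\partial^{\alpha}h(x)|/\langle x\rangle ~~~,
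\]
and let $E_{J}$ be the closure of $C_{c}^{\infty}$ in this norm. The field $m$ lies in every $E_{J}$ almost surely, and $\|m\|_{J}$ has a gaussian tail by Fernique's theorem\cite{bog}.

First take an initial field $\psi_{0}\in C_{c}^{\infty}$, and let $\Phi_{s}(\psi_{0})$ be the solution at time $s$. Since $\psi\cdot f\le C-|\psi|^{2r+2}/C$, comparison with an ordinary differential equation gives $|\psi|\le Cs^{-1/2r}$. The symmetric matrix $W=f'(\psi)$ is bounded above by a constant. Interior parabolic regularity\cite{lsu} on cylinders of radius comparable to $\sqrt{s}$ then gives
\be
|\nabla^{i}\psi|\le Cs^{-1/2r-i/2}~,~~~~|\nabla^{i}W|\le Cs^{-1-i/2}~.
\label{apriori}
\ee
If $\partial_{s}u=\nabla^{2}u+Wu+\phi$, then $|u|$ is a subsolution of a scalar heat equation, so that
\be
|u(s)|\le Ce^{s\nabla^{2}}|u(0)|+C\int_{0}^{s}ds'\,e^{(s-s')\nabla^{2}}|\phi(s')| ~~~.
\label{kato}
\ee
Because $\psi\cdot f\le C|\psi|^{2}$, one has in the same way $|\psi(x,s)|\le C\|\psi_{0}\|_{0}\langle x\rangle$.

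The first estimate bounds the derivatives of the flow with respect to the initial field:
\be
|D^{l}\Phi_{s}[h_{1},\ldots,h_{l}](x)|\le Cs^{(l-1)/2r}\langle x\rangle^{l}\prod_{i}\|h_{i}\|_{0}
~~~~~~{\rm Estimate~I}
\label{E1}
\ee
For $l=1$ this is Eq.(\ref{kato}). For $l\ge2$ the derivative vanishes at $s=0$, and its source is a sum of terms $f^{(i)}(\psi)$, $2\le i\le2r+1$, acting on $i$ lower derivatives of total order $l$. Here $|f^{(i)}(\psi)|\le Cs^{-1+(i-1)/2r}$. By induction the source is at most $Cs^{-1+(l-1)/2r}\langle x\rangle^{l}\prod\|h_{i}\|_{0}$, and Eq.(\ref{kato}) gives Estimate I.

Interior regularity near $(0,t)$ now shows that all the derivatives $D^{l}Y$ are bounded in the norm $\|\cdot\|_{0}$, uniformly in $\psi_{0}$. The solution therefore extends by continuity to initial fields in $E_{0}$. This defines it for $\psi_{0}=m$, and Eq.(\ref{apriori}) remains valid. On $E_{0}$, $Y$ is a bounded smooth function with bounded derivatives. The law of $\psi$ is invariant under translations and under the spatial and internal orthogonal groups.

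The second estimate says that no combination of the components of $Y$ is insensitive to the modes in ${\cal B}$. For a unit vector $\gamma$ in jet space, let $p$ solve the adjoint equation
\[
-\partial_{s}p=\nabla^{2}p+Wp~,~~~~p(t)=\sum_{\alpha}(-1)^{|\alpha|}\gamma_{\alpha}\partial^{\alpha}\delta~.
\]
Then $\gamma\cdot DY[h]=\int dy\,p(y,s)\cdot D\Phi_{s}[h](y)$ for $0\le s<t$. Let $\hat{p}(k)$ be the Fourier transform of $p(\cdot,0)$. The claim is that there are $J$ and $a<1$ such that, with $M=2+\|\psi_{0}\|_{J}$,
\be
\int_{\cal B}dk\,|\hat{p}(k)|^{2}\ge\exp\left(-CM^{2a}\ln M\right)
~~~~~~{\rm Estimate~II}
\label{E2}
\ee
for all $\gamma$. By Estimate I both sides are continuous on $E_{J}$, so we may take $\psi_{0}\in C_{c}^{\infty}$. The proof has four steps, in which $\|\cdot\|$ is the $L^{2}$ norm.

(i) {\it Bounds near the final time.} For $s\ge t/2$, Eq.(\ref{apriori}) makes $W$ a bounded multiplier on the Sobolev space $H^{-i}$, where $i>3+d/2$ is a fixed integer. By Duhamel's formula, $p(s)$ is within $C(t-s)$ of $e^{(t-s)\nabla^{2}}p(t)$ in that space. The latter has norm at least $1/C$, because the derivatives of $\delta$ are linearly independent. Hence there is $s_{1}\in(t/2,t)$, independent of $\psi_{0}$ and $\gamma$, with $\|p(s_{1})\|\ge1/C$.

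For $s\le(s_{1}+t)/2$, interior regularity and Eq.(\ref{kato}) bound the jet at $(0,t)$ of any solution $u$ of the linearized equation by $C\int dy\,e^{-y^{2}/C}|u(y,s)|$. By duality $|p|\le Ce^{-y^{2}/C}$. Interior regularity for the adjoint equation, with Eq.(\ref{apriori}), then yields
\be
|\nabla^{i}p(y,s)|\le Cs^{-i/2}e^{-y^{2}/C}~,~~~~s\le s_{1}~.
\label{pb}
\ee

(ii) {\it The norm of $p(0)$ is at least a power of $M$.} We use the Dirichlet quotient method for backward uniqueness\cite{an}. Put $\Lambda=\|\nabla p\|^{2}/\|p\|^{2}$, $\omega=\|Wp\|/\|p\|$ and $\tilde{p}=\nabla^{2}p+\Lambda p$. Since $\tilde{p}$ is orthogonal to $p$,
\be
-\frac{d\Lambda}{ds}=-\frac{2}{\|p\|^{2}}\left[\|\tilde{p}\|^{2}+\int dy\,\tilde{p}\cdot Wp\right]\le\frac{\omega^{2}}{2}~,~~~~
\frac{d\ln\|p\|}{ds}\le\Lambda+\omega~.
\label{dq}
\ee
Equation (\ref{apriori}) gives $\omega\le C/s$. We also have $|W|\le CM^{2r}\langle y\rangle^{2r}$. H\"older's inequality and Eq.(\ref{pb}) therefore give $\omega\le C_{\nu}M^{2r}\|p\|^{-\nu}$ for any $0<\nu<1$, where we may take $C_{\nu}\ge1$.

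Suppose that $\|p\|\ge\mu$ on an interval $[s_{*},s_{1}]$, with $0<\mu\le1$, and set $\eta=\mu^{\nu}/(C_{\nu}M^{2r})$. On this interval the two bounds combine to $\omega\le C/(s+\eta)$. Step (i) gives $\Lambda(s_{1})\le C$. Integrating Eq.(\ref{dq}), one finds first $\Lambda\le C/(s+\eta)$ and then
\[
\|p(s)\|\ge\eta^{K}/C ~~~,
\]
where $K\ge1$ and $C$ do not depend on $\nu$, $\mu$ or $J$. Choose $\nu=1/(2K)$. The bound becomes $\|p\|\ge M^{-2rK}\mu^{1/2}/C'$, which is $2\mu$ for $\mu=M^{-4rK}/(2C')^{2}$. For large $C'$ one also has $\|p(s_{1})\|>\mu$. By continuity $\|p\|$ can never fall to $\mu$, and so
\be
\|p(0)\|\ge M^{-4rK}/C ~~~.
\label{low}
\ee

(iii) {\it Part of this norm lies at wavenumbers well below $M$.} Let $T_{x}$ denote translation by $x$, and let $h=e^{-ik\cdot y}\hat{e}$ with $\hat{e}$ a constant unit vector. The flow commutes with translations, so for $s_{0}\le s_{1}$
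\[
e^{ik\cdot x}\,\hat{e}\cdot\hat{p}(k)=\int dy\;T_{x}p(s_{0})\cdot D\Phi_{s_{0}}(T_{x}\psi_{0})[h] ~~~.
\]
Differentiate $J$ times at $x=0$. By Eq.(\ref{pb}), each derivative falling on $p$ costs a factor $s_{0}^{-1/2}$. Each derivative falling on $\psi_{0}$ adds at most one argument to $D^{l}\Phi$, and by Estimate I each added argument costs a factor $s_{0}^{1/2r}M$. Both factors are of order $\rho=M^{r/(r+1)}$ if $s_{0}=s_{1}/\rho^{2}$. Thus $|\hat{p}(k)|\le C(\rho/|k|)^{J}$.

Fix $a$ with $r/(r+1)<a<1$ and put $R=R_{0}M^{a}$. The integral of $|\hat{p}|^{2}$ over $|k|>R$ is at most $C\rho^{2J}R^{d-2J}$. Choose first $J$ and then $R_{0}$ large. By Eq.(\ref{low}) this is then less than half of the total. There is consequently a point $k_{0}$ with $|k_{0}|\le R$ and $|\hat{p}(k_{0})|\ge M^{-K'}/C$, for a fixed $K'$.

(iv) {\it Continuation to ${\cal B}$.} Expand $\hat{p}$ about the center $k_{\cal B}$ of ${\cal B}$, keeping the terms of degree below $N$. By the gaussian bound on $p$, the error is at most $(C|k-k_{\cal B}|/\sqrt{N})^{N}$. The value at $k_{0}$ of a polynomial of degree below $N$ is at most $(CR)^{N}$ times its $L^{2}({\cal B})$ norm, as one sees by expanding in Legendre polynomials on a cube inside ${\cal B}$. Hence
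\[
M^{-K'}/C\le(CR)^{N}\|\hat{p}\|_{L^{2}({\cal B})}+(CR/\sqrt{N})^{N} ~~~.
\]
Take $N$ to be the integer part of a large multiple of $R^{2}$. The last term is then less than half of the left side, and Estimate II follows.

We now apply Malliavin's criterion\cite{nua}. Suppose that a vector function $Y$ of a gaussian field has Malliavin derivatives of all orders with all moments finite, and that the smallest eigenvalue of its Malliavin matrix has all negative moments finite. Then $Y$ has a density in the Schwartz class, with seminorms controlled by these moments. Here the first hypothesis follows from Estimate I. Indeed, the squared Hilbert-Schmidt norm of $D^{l}Y$ is the mean of $|D^{l}Y[m_{1},\ldots,m_{l}]|^{2}$ over independent copies $m_{i}$ of $m$. The Malliavin matrix is the quadratic form
\[
\gamma\mapsto(2\pi)^{-d}\int dk\,S(k)|\hat{p}(k)|^{2} ~~~.
\]
Since $2a<2$ and $M$ has a gaussian tail, Estimate II gives the second hypothesis.

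So $Y$ has a smooth density $G$, which has compact support by Eq.(\ref{apriori}). It is continuous in $t$, because its Fourier transform is continuous in $t$ and decays rapidly, locally uniformly in $t$.

The density is also {\it strictly positive near the origin}. Estimate II at $\psi_{0}=0$ shows that $DY(0)$ maps the Cameron-Martin space of $m$ onto jet space. Choose orthonormal $h_{i}$ whose images form a basis, and write $m=\sum\zeta_{i}h_{i}+m'$, where the $\zeta_{i}$ are standard normal and independent of $m'$. For every $\delta>0$ one has $\|m'\|_{0}<\delta$ with positive probability\cite{bog}. Now $Y(0)=0$ and $D^{2}Y$ is bounded. For small $\delta$ and any such $m'$, the inverse function theorem shows that $\zeta\mapsto Y$ maps a fixed ball diffeomorphically, with bounded Jacobian, onto a set containing a fixed neighborhood of the origin. On that neighborhood $G$ is bounded below by a positive constant.

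To pass from $G$ to the defects one needs a counting formula of Kac-Rice type\cite{aal}. It will be used for two maps $F(z)$:
\[
F=\psi~,~~z=x~~(t~{\rm fixed})~;~~~~~~~F=(\psi,\xi^{T}w)~,~~z=(x,t,w)~,~~|w|=1~.
\]
In each case $F$ is a surjective linear function of the jet at $(x,t)$. By Eq.(\ref{tdgl}), the Jacobian ${\cal D}=[\det F'F'^{T}]^{1/2}$ is a continuous function of $z$ and the jet. If $d\Sigma$ is the volume element on the zero set of $F$ (counting measure for isolated zeros) and $\varphi(z,Y)\ge0$, then
\be
\left\langle\int_{F=0}d\Sigma\,\varphi\right\rangle=\int dz\int dY\,\delta(F)\,{\cal D}\,\varphi\,G
~~~~~~{\rm Identity~I}
\label{I1}
\ee
To prove this, let $\varphi$ first be continuous with compact support in the set where ${\cal D}>0$. The coarea formula gives the identity with $F$ replaced by $F-F_{0}$, for almost every level $F_{0}$. The right side is continuous in $F_{0}$ because $G$ is continuous. The bounds (\ref{apriori}) are not random, so by the implicit function theorem the integral on the left is continuous in $F_{0}$ and bounded by a nonrandom constant. The identity therefore holds at $F_{0}=0$. Both sides are measures, so it extends to all measurable $\varphi\ge0$ vanishing where ${\cal D}=0$.

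It remains to exclude zeros with ${\cal D}=0$. Let $D$ be the dimension of the space of $z$. The jets with $F=0$ and ${\cal D}=0$ form an algebraic set of codimension at least $D+1$. For the first map this codimension is $n+\kappa=d+1$. For the second it follows from Eq.(\ref{jac}) below. Divide a compact region into ${\cal O}(\delta^{-D})$ cells of size $\delta$. A degenerate zero in a cell forces the jet at its center to lie within $C\delta$ of this set, which has probability ${\cal O}(\delta^{D+1})$\cite{won}. Letting $\delta\rightarrow0$ shows that almost surely there are no such zeros.

We also use the linear Blaschke-Petkantschin formula\cite{sw}. For a function $\phi$ of an $l\times d$ matrix which is invariant under right multiplication by $O(d)$,
\be
\int d\xi\,\phi(\xi)=B_{d,l}\int dA\,|\det A|^{d-l}\phi(A,0)
~~~~~~{\rm Identity~II}
\label{I2}
\ee
where $A$ is an $l\times l$ matrix and $B_{d,l}=\prod_{i=0}^{l-1}\Omega_{d-i}/\Omega_{l-i}$.

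Result A can now be derived. Write $G(\psi,\xi,b)$ for the marginal density of these three variables. It is smooth, compactly supported and positive near the origin. Identity I gives $0<n_{0}<\infty$, and with Identity II,
\[
n_{0}P(v)=B_{d,n}\int dA\,db\,|\det A|^{\kappa}\,\delta(v-|A^{-1}b|)\,G(0,(A,0),b) ~~~.
\]
Substitute $b=-A\vec{v}$, which produces another factor $|\det A|$, and use isotropy to rotate $\vec{v}$ onto the first axis. Put $v=\bar{v}\tan\theta$ and write $A=(\chi\cos\theta,A_{\perp})$, where $\chi\in{\bf R}^{n}$ and $A_{\perp}$ holds the last $n-1$ columns. This change of variables extracts the factor $(\cos\theta)^{n+\kappa+1}=(\cos\theta)^{d+2}$, with the result
\be
n_{0}P(v)=B_{d,n}\Omega_{n}\,\frac{v^{n-1}\,I(\theta)}{(1+v^{2}/\bar{v}^{2})^{(d+2)/2}} ~~~,
\label{PI}
\ee
\be
I(\theta)=\int d\chi\,dA_{\perp}\,|\det(\chi,A_{\perp})|^{\kappa+1}\,
G\bigl(0,(\chi\cos\theta,A_{\perp},0),-\bar{v}\chi\sin\theta\bigr) ~~~.
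\label{Ith}
\ee
Since $\cos\theta$ and $\sin\theta$ never vanish together, the integrand is supported in a fixed compact set for all real $\theta$. So $I$ is smooth, including at the point $\theta=\pi/2$ which represents infinite speed. It is strictly positive because $G(0)>0$. The substitution $\chi\rightarrow-\chi$ gives $I(\theta+\pi)=I(\theta)$, and reflection of the first axis gives $I(\pi-\theta)=I(\theta)$. Thus $I$ is even about both $0$ and $\pi/2$. By Whitney's theorem on even functions\cite{whi}, it is a smooth function of $\sin^{2}\theta=v^{2}/(v^{2}+\bar{v}^{2})$ on $[0,1]$. This proves Result A. In particular, a positive moment of the speed is finite exactly when its order is below $d+2-n$.

We turn to the sum rule. Each zero of the second map $F$ lies over an event. At such a zero, choose the internal axes so that $w$ is the last one. Choose spatial coordinates $(x',y)$, with $y\in{\bf R}^{\kappa}$, so that $\xi$ vanishes outside its upper left $(n-1)\times(n-1)$ block $A$. Then $\psi$ has zero derivative with respect to $y$ and $w$, and its derivative with respect to $(x',t)$ has determinant $\beta\det A$. The derivative of $\xi^{T}w$ with respect to $(w,y)$ is block triangular, with diagonal blocks $A^{T}$ and $q$. Hence
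\be
{\cal D}=(\det A)^{2}\,|\beta\det q| ~~~.
\label{jac}
\ee
(For $n=1$, $\det A=1$.) Almost surely, then, $A$ and $q$ are invertible and $\beta\neq0$ at every event, and each event corresponds to just two zeros $\pm w$. Near an event at time $t_{*}$, the implicit function theorem represents the zeros of $\psi$ as a graph over $y$, with
\be
t-t_{*}=-\frac{y\cdot qy}{2\beta}+{\cal O}(|y|^{3})~,~~~~x'={\cal O}(y^{2})~.
\label{nf}
\ee
If $q/\beta$ is positive definite, a pair, loop or droplet collapses. If it is negative definite, one is born. Otherwise the event is a reconnection.

Apply Identity I with $\varphi=|\beta|^{\kappa}/|\det q|$. The factor $\det q$ cancels. Internal symmetry reduces the integral over $w$ to a factor $\Omega_{n}$, and Identity II with $l=n-1$ gives
\be
{\cal R}_{t}\!\left[\frac{|\beta|^{\kappa}}{|\det q|}\right]=\frac{\Omega_{n}}{2}B_{d,n-1}I_{*}~,~~~~
I_{*}=\int dA\,db\,|\det A|^{\kappa+2}|b_{n}|^{\kappa+1}G(0,\xi_{A},b)~,
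\label{RI}
\ee
where $\xi_{A}$ is $A$ bordered by zeros. On the other hand, set $\bar{v}=1$ and $\theta=\pi/2$ in Eq.(\ref{Ith}). Identity II applied to $A_{\perp}^{T}$, now using the internal symmetry, gives $I(\pi/2)=B_{n,n-1}I_{*}$. The constants satisfy $B_{n,n-1}=\Omega_{n}/2$ and $B_{d,n}\Omega_{n}=\Omega_{\kappa}B_{d,n-1}$. The leading coefficient $B_{d,n}\Omega_{n}I(\pi/2)$ in Eq.(\ref{PI}) is therefore $\Omega_{\kappa}$ times the rate (\ref{RI}). The corrections go in powers of $v^{-2}$ by Result A. This is Eq.(\ref{sum}).

For $n\ge2$, $\beta$ contains second derivatives with respect to $x'$, which do not enter $q$. Every signature of $q/\beta$ then occurs on an open set of jets arbitrarily near the origin, where $G>0$. This completes the proof of Result B.

The tail has usually been attributed to annihilation alone\cite{maz,bray,strings}. Result B shows that for $n\ge2$ defects are also created at a positive rate, even at zero temperature, and that these births feed the tail\cite{events}. For $n=1$ one has $\beta={\rm tr}\,q$, so there are no births. If $n=d=1$, the amplitude in Eq.(\ref{sum}) is exactly twice the annihilation rate. For point defects in general, Eq.(\ref{nf}) shows that $8|\beta/q|$ is the limit of (pair separation)$^{2}/|t-t_{*}|$, so both sides of the sum rule can be measured by tracking vortices.

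Finally we prove Result C by computing the first correction to $H$\cite{edge}. Let $n=d$. To third order in $\varepsilon$ the solution is $\varepsilon\psi^{(1)}+\varepsilon^{3}\psi^{(3)}$, where
\[
\psi^{(1)}(t)=e^{t(\lambda+\nabla^{2})}m~,~~~~
\psi^{(3)}(t)=-g\int_{0}^{t}ds\,e^{(t-s)(\lambda+\nabla^{2})}|\psi^{(1)}(s)|^{2}\psi^{(1)}(s)~.
\]
Define the operators
\[
L_{0}=1/\sigma_{0}~,~~~~L_{i}=\partial_{i}/\sigma_{1}~~(1\le i\le n)~,~~~~
L_{*}=(\nabla^{2}+n\sigma_{1}^{2}/\sigma_{0}^{2})/\sigma_{2}~,
\]
with the $\sigma$'s chosen so that the $L_{\mu}\psi^{(1)}(0,t)$ are independent standard normal vectors. Take $\bar{v}=\sigma_{2}/\sigma_{1}$, and let $G_{\varepsilon}$ be the density of the variables $Z_{\mu}=L_{\mu}\psi(0,t)/\varepsilon$.

Estimates I and II apply to $\varepsilon m$ uniformly in $0<\varepsilon\le1$, so the $G_{\varepsilon}$ are bounded in the Schwartz class. Since $Y$ is odd with bounded derivatives, $Z=L\psi^{(1)}+\varepsilon^{2}L\psi^{(3)}+{\cal O}(\varepsilon^{4}\|m\|_{0}^{5})$. Put
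\[
\Pi=\sum_{\mu}\left(Z_{\mu}-\nabla_{Z_{\mu}}\right)\cdot\left\langle L_{\mu}\psi^{(3)}\,\Big|\,L\psi^{(1)}=Z\right\rangle ~~~.
\]
The Fourier transform of $G_{\varepsilon}-G_{0}(1+\varepsilon^{2}\Pi)$ is at most $C\varepsilon^{4}(1+|\Theta|^{2})$ at frequency $\Theta$. It also decays faster than any power, uniformly in $\varepsilon$. Interpolating between these bounds shows that the difference is ${\cal O}(\varepsilon^{3})$ uniformly. Interpolating once more shows that it is $o(\varepsilon^{2})$ with any polynomial weight, so the expansion may be inserted in Eq.(\ref{Ith}).

The function $\Pi$ is an even polynomial of degree at most four. Let ${\cal K}_{\mu}(y,s)$ be the kernel of $L_{\mu}e^{(t-s)(\lambda+\nabla^{2})}$ at the origin. Let $c_{\mu}(y,s)$ be the covariance, for one component, of $\psi^{(1)}(y,s)$ with $L_{\mu}\psi^{(1)}(0,t)$. At $Z_{0}=0$, gaussian regression gives the quartic part of $\Pi$ as
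\[
-g\int_{0}^{t}ds\int dy\,(X{\cal K}\cdot Xc)\,|Xc|^{2} ~~~,
\]
where $X=(Z_{1},\ldots,Z_{n},Z_{*})$ is an $n\times(n+1)$ matrix and ${\cal K}$, $c$ have the corresponding $n+1$ components.

In Eq.(\ref{Ith}), after rescaling, $X=(\chi\cos\theta,A_{\perp},-\chi\sin\theta)$. This matrix annihilates the unit vector $e_{\theta}=(\sin\theta,0,\ldots,0,\cos\theta)$. The weight of $(\chi,A_{\perp})$ is a standard gaussian times the squared determinant. It is invariant under right multiplication by $O(n)$, and it makes $|\chi|^{2}$ a chi-squared variable with $n+2$ degrees of freedom. Therefore
\[
\langle|Xc|^{4}\rangle=(n+2)(n+4)\left[c^{2}-(c\cdot e_{\theta})^{2}\right]^{2} ~~~.
\]
Applying $\frac{1}{4}{\cal K}\cdot\nabla_{c}$ gives the average that we need. Its part of degree four in $e_{\theta}$ is $(n+2)(n+4)({\cal K}\cdot e_{\theta})(c\cdot e_{\theta})^{3}$. All other terms, including those from the lower part of $\Pi$, have degree at most two in $e_{\theta}$. The coefficient of $\cos4\theta$ in the Fourier series of $H(\sin^{2}\theta)$ is thus
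\be
H_{4}=-\frac{g}{8}(n+2)(n+4)\,Q(t)\,\varepsilon^{2}+o(\varepsilon^{2}) ~~~,
\label{H4}
\ee
\[
Q(t)=\int_{0}^{t}ds\int dy\left[{\cal K}_{1}c_{1}^{3}-3{\cal K}_{1}c_{1}c_{*}^{2}-3{\cal K}_{*}c_{*}c_{1}^{2}+{\cal K}_{*}c_{*}^{3}\right] ~~~.
\]

To see that $Q$ does not vanish identically, let $t$ be small and put $\tau=t-s$. Taylor expansion gives
\[
c_{1}=\sigma_{1}y_{1}\left[1+{\cal O}(y^{2}+\tau)\right]~,~~~~
c_{*}=\sigma_{2}\left(\frac{y^{2}}{2n}-\tau\right)+{\cal O}\left((y^{2}+\tau)^{2}\right)~.
\]
Move the derivatives in ${\cal K}_{\mu}$ onto these polynomials and average over $y$, with variance $2\tau$ in each direction. Up to errors ${\cal O}(\tau^{2})$, the four terms in $Q$ give $6\sigma_{1}^{2}\tau$, $0$, $-3(2+8/n)\sigma_{1}^{2}\tau$ and $0$. Hence
\be
Q(t)=-\frac{12\sigma_{1}^{2}}{n}\,t^{2}+{\cal O}(t^{3}) ~~~.
\ee
In Fourier variables, with $s/t$ held fixed, $t$ enters $Q$ only through the analytic functions $\sigma_{i}(t)>0$, an overall factor $t$, and exponentials which are bounded in the wavevectors. So $Q$ is real analytic for $t>0$, and its zeros are isolated.

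Now suppose that $P$ were a closure distribution with some other scale. Then $H\propto(1+\delta\sin^{2}\theta)^{-(n+2)/2}$ for some $\delta>-1$. Since $H=1+{\cal O}(\varepsilon^{2})$, this requires $\delta={\cal O}(\varepsilon^{2})$ and hence $H_{4}={\cal O}(\varepsilon^{4})$. When $Q(t)\neq0$ this contradicts Eq.(\ref{H4}) for small $\varepsilon$, which proves Result C.

These results hold at each fixed time, and the bounds on $H$ have not been shown to be uniform as $t\rightarrow\infty$. They therefore do not establish the late-time law $\bar{v}\sim t^{-1/2}$, and Result C does not decide whether $H$ becomes constant in the scaling regime. The sum rule holds at all times, and it reduces the late-time amplitude of the tail to a question about the events at which defects appear, vanish and reconnect.

\end{document}
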